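\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ECS}{\textsc{ECS}}
\newcommand{\VCS}{\textsc{VCS}}
\newcommand{\Yes}{\textsc{Yes}}
\newcommand{\No}{\textsc{No}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\ind}[1]{\mathbf{1}[#1]}
\newcommand{\AW}{\textsf{Algo-Weighted}}
\newcommand{\AECS}{\textsf{Algo-ECS}}

\title{Deleting Edges While Preserving Arbitrary Connectivity:\\ A Matroid Parity Approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Basavaraju et al.\ (2017) and Bang-Jensen et al.\ (SODA 2018) studied \textsc{Edge Connected Subgraph} (\ECS). Given a $\lambda$-edge-connected graph and an integer $k$, the problem asks for $k$ edges whose deletion leaves the graph $\lambda$-edge-connected. Their algorithm is designed for constant $\lambda$. In general it takes time $(\lambda k)^{\OO(k)}n^{\OO(1)}$, which is no better than exhaustive search when $\lambda$ is polynomially large. We show that on undirected graphs \ECS\ is fixed-parameter tractable in $k$ \emph{alone}: it has a randomized algorithm running in time $2^{\OO(k\log k)}n^{\OO(1)}$ when $\lambda$ is part of the input. The algorithm is a reduction to \textsc{Matroid Parity} on a direct sum of matroids. Along the way we obtain a deterministic $2^{\OO(k\log(k+\lambda))}n^{\OO(1)}$ time algorithm for the vertex-connectivity version, even with edge weights. This improves the bound $2^{\OO(\lambda^2k^4\log k)}n^{\OO(1)}$ of Bang-Jensen et al.\ (ESA 2023) for the unweighted case.
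\end{abstract}

\section{Introduction}

A basic task in network design is to make a network sparser while keeping it resistant to failures. When all pairs of vertices have the same demand $\lambda$, the task is to find a smallest $\lambda$-connected spanning subgraph. For $\lambda=2$ this already contains \textsc{Hamiltonian Cycle}. Every feasible subgraph is large, so the natural parameter is the number $k$ of deleted edges. A problem is \emph{fixed-parameter tractable} (FPT) in $k$ if it can be solved in time $f(k)n^{\OO(1)}$ on inputs of size $n$; see~\cite{book} for background. We study the following problem.

\medskip
\noindent\fbox{\begin{minipage}{.96\textwidth}
\textsc{Edge Connected Subgraph} (\ECS)\\
\textbf{Input:} Integers $\lambda\ge1$ and $k$, an undirected $\lambda$-edge-connected graph $G$, and $C\subseteq E(G)$.\\
\textbf{Parameter:} $k$\\
\textbf{Question:} Is there $S\subseteq C$ with $|S|=k$ such that $G-S$ is $\lambda$-edge-connected?
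\end{minipage}}
\medskip

The usual formulation has $C=E(G)$. \textsc{Vertex Connected Subgraph} (\VCS) is the same problem for vertex connectivity. In the \emph{weighted} versions the edges have non-negative weights, and we seek a heaviest feasible set of at most $k$ edges.

Basavaraju et al.~\cite{BMRS} and Bang-Jensen et al.~\cite{SODA} showed that \ECS, also with weights and on digraphs, is FPT for every fixed $\lambda$. Their method reduces the number of candidate edges to $\OO(\lambda k^3)$ and then branches, so it takes time $(\lambda k)^{\OO(k)}n^{\OO(1)}$. For \VCS, Gutin et al.~\cite{GRRW} gave a $2^{\OO(k\log k)}n^{\OO(1)}$ time algorithm for the weighted problem with $\lambda=2$, and a non-uniform FPT algorithm for each fixed $\lambda$. Bang-Jensen et al.~\cite{ESA} then solved unweighted \VCS\ in time $2^{\OO(\lambda^2k^4\log k)}n^{\OO(1)}$.

These results leave open whether \ECS\ is FPT in $k$ when $\lambda$ is part of the input. For the opposite problem, in which $k$ edges are \emph{added} to reach edge connectivity $\lambda$, the answer is known. Marx and V\'egh~\cite{MV} handled augmentation by one, and Korhonen and Thorup~\cite{KT} recently solved the general case in time $2^{\OO(k\log k)}n^{\OO(1)}$. For vertex connectivity they obtained $2^{\OO(k\log(k+\lambda))}n^{\OO(1)}$. We prove the same two bounds for deletion.

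\subsection*{Our results and approach}

In Section~\ref{sec:structure} we show that one can either find $k$ deletable edges or organize the candidates into a few ring-like sequences, which we call necklaces. The plan of starting from a greedy solution and following nested cuts comes from~\cite{BMRS}. Necklaces are related to the cycle-like structures of~\cite{BMRS} and the wheel decompositions of~\cite{ESA}. In Section~\ref{sec:weighted} we use them to solve weighted \ECS\ and weighted \VCS\ deterministically in time $2^{\OO(k\log(k+\lambda))}n^{\OO(1)}$ (Theorem~\ref{thm:weighted}).

In Section~\ref{sec:main} we prove our main result, a randomized $2^{\OO(k\log k)}n^{\OO(1)}$ time algorithm for \ECS\ (Theorem~\ref{thm:main}). It builds on the idea that Agrawal, Panolan, Saurabh and Zehavi~\cite{APSZ} used for \textsc{Simultaneous Feedback Edge Set}. They express each constraint on the deleted edges as a basis condition in a matroid, and take the direct sum of these matroids. The copies of an edge, padded with fake elements, form one block of a \textsc{Matroid Parity} instance. Such an instance is tractable if the blocks are pairs or if the rank is small.

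At first sight \ECS\ falls into neither case. We get one flow constraint for each way in which a near-minimum cut splits a set of at most $2k$ terminals, and the matroids of these constraints have large rank. The main step is to show that, after $k^{\OO(k)}$ guesses, the position of an endpoint of a deleted edge matters to \emph{at most one} flow constraint. Hence an edge needs only two copies in the direct sum. The cuts that do not split the terminals give one more matroid of rank $\OO(k)$, which we handle by determinantal sieving~\cite{EKW}.

Theorem~\ref{thm:main} concerns the unweighted, undirected problem. We do not remove the dependence on $\lambda$ for weights, for digraphs or for vertex connectivity.

\section{Preliminaries}

We write $[t]=\{1,\dots,t\}$, $S+f=S\cup\{f\}$, and $\ind{\cdot}$ for the indicator of a statement. The input size is $n$, so $\lambda\le n$.

\subsection{Graphs}

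Sections~\ref{sec:structure} and~\ref{sec:weighted} treat edge and vertex connectivity together; we call them the \emph{edge version} and the \emph{vertex version}. The input graph has no loops. In the edge version it may have parallel edges. In the vertex version it is simple and has more than $\lambda$ vertices. Its vertex set is $V$.

A \emph{separation} $X$ is a pair of disjoint vertex sets, the \emph{inner side} $A(X)$ and the \emph{outer side} $B(X)$. Let $Z(X)=V\setminus(A(X)\cup B(X))$. In the edge version we require $Z(X)=\emptyset$. An edge \emph{crosses} $X$ if it has an end in each side, and \emph{touches} $X$ if it has an end in $A(X)$. An edge set touches $X$ if one of its edges does. The \emph{order} $c_G(X)$ is $|Z(X)|$ plus the number of edges of $G$ crossing $X$. We call $X$ \emph{proper} if both sides are non-empty.

By Menger's theorem, $G$ is $\lambda$-connected if and only if every proper separation has order at least $\lambda$. An edge or edge set is \emph{deletable} if $G$ remains $\lambda$-connected without it. We use the following facts about a $\lambda$-connected graph throughout. A separation crossed by a deletable edge has order at least $\lambda+1$. Every other edge crosses a separation of order $\lambda$, and a flow computation finds one.

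Write $X\le Y$ if $A(X)\subseteq A(Y)$ and $B(X)\supseteq B(Y)$. Define the \emph{reverse} $\ov X=(B(X),A(X))$, and
\[
X\wedge Y=(A(X)\cap A(Y),\,B(X)\cup B(Y)),\qquad X\vee Y=(A(X)\cup A(Y),\,B(X)\cap B(Y)).
\]
The standard uncrossing inequalities are
\begin{align}
c(X)+c(Y)&\ge c(X\wedge Y)+c(X\vee Y),\label{eq:sub}\\
c(X)+c(Y)&\ge c(X\wedge \ov Y)+c(\ov X\wedge Y).\label{eq:pos}
\end{align}
Both hold term by term: each vertex contributes equally to the two sides, and each edge contributes at least as much to the left as to the right. So in case of equality, an edge that crosses $X$ or $Y$ also crosses a separation on the right.

\subsection{Matroids}

We use the standard notions of direct sum, contraction and truncation, and of graphic, uniform and transversal matroids~\cite{Oxley}. A set $F$ is independent in the \emph{union} of matroids with rank functions $r_1,\dots,r_t$ if and only if $|F'|\le\sum_j r_j(F')$ for all $F'\subseteq F$.

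\paragraph{Representations.} We work over a field $\mathbb F$ of characteristic $2$ whose size is a sufficiently large polynomial in $n$. The following constructions are standard~\cite{Marx,Oxley}. A transversal matroid is represented by its bipartite adjacency matrix with random entries in place of the ones. A union is represented by stacking the given matrices after scaling each of their columns at random. A truncation to rank $q$ is obtained by multiplying by a random matrix with $q$ rows. Contraction of an independent set is done by Gaussian elimination. In these constructions a dependent set always gives dependent columns. A fixed independent set gives independent columns except with probability $n^{\OO(1)}/|\mathbb F|$.

\paragraph{Matroid Parity.} Suppose that the ground set of a matroid is partitioned into pairs. A \emph{parity basis} is a basis that is a union of pairs. We need to find one subject to a second matroid of small rank.

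\begin{proposition}[Basis sieving~\cite{EKW}]\label{prop:sieve}
Let $P$ be a polynomial of degree $D$ over $\mathbb F$, and let $A'$ be a matrix with $q$ rows and one column for each variable of $P$. With $\OO(D2^q)$ evaluations of $P$, and $2^q$ times polynomially many further operations, one can test whether $P$ has a multilinear monomial of degree $q$ whose variables index a nonsingular submatrix of $A'$. There are no false positives, and false negatives have probability at most $2q/|\mathbb F|$.
\end{proposition}

\begin{lemma}\label{lem:parity}
Let the columns of a matrix $A_M$ be partitioned into pairs, and let $A'$ be a matrix with $q$ rows, both of size $n^{\OO(1)}$. Suppose that the pairs are assigned disjoint, possibly empty, blocks of columns of $A'$. In time $2^qn^{\OO(1)}$ we can test whether some set of pairs forms a nonsingular square submatrix of $A_M$, using all rows, while its blocks do the same in $A'$. There are no false positives, and false negatives have probability at most $1/10$.
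\end{lemma}

\begin{proof}
We may assume that $A_M$ has an even number $r$ of rows. Let $a_p,b_p$ be the columns of pair $p$. The Pfaffian formula for matroid parity (see~\cite{Lovasz}) states that
\[
\operatorname{Pf}\Bigl(\sum_p z_p(a_pb_p^{\top}-b_pa_p^{\top})\Bigr)=\sum_{I}\det(A_M[I])\prod_{p\in I}z_p,
\]
where $I$ ranges over the sets of $r/2$ pairs. Introduce a variable $\xi_j$ for each column $j$ of $A'$. Replace $z_p$ by a random field element times the product of the $\xi_j$ in the block of $p$. Every monomial of the resulting polynomial comes from a set $I$ with $\det(A_M[I])\ne0$. By the Schwartz--Zippel lemma, the monomial of any fixed such $I$ survives with high probability. Pfaffians can be evaluated in polynomial time, so Proposition~\ref{prop:sieve} applies.
\end{proof}

\section{Structure of Deletable Edges}\label{sec:structure}

A \emph{track} in a $\lambda$-connected graph $H$ is a sequence of edges $f_i=x_iy_i$, $i\in[N]$, each deletable in $H$, together with separations $X_1\le\dots\le X_N$ of order $\lambda+1$. We require that one edge crosses all the $X_i$, and that for all $i,m\in[N]$:
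\begin{itemize}
\item $x_m\in A(X_i)$ if $m\le i$, and $x_m\in B(X_i)$ otherwise;
\item $y_m\in A(X_i)$ if $m<i$, and $y_m\in B(X_i)$ otherwise.
\end{itemize}
Every subsequence of a track is a track.

\begin{lemma}\label{lem:tracks}
Let every edge of $C$ be deletable in $G$. In polynomial time we can either find a deletable subset of $C$ of size $k$, or partition $C$ into a set $S_0$ with $|S_0|<k$ and fewer than $k$ further sets. Each further set $F$ comes with a $\lambda$-connected graph $H=G-S'$, where $S'\subseteq S_0$, and with
\begin{itemize}
\item[(a)] a partition of $F$ into at most $\lambda$ tracks of $H$;
\item[(b)] in the edge version, for some $N$, a track of $H$ formed by $N$ edges of $F$, and $N$ separations of order $\lambda+1$ in $H$ such that every edge of $F$ crosses one of them.
\end{itemize}
\end{lemma}

\begin{proof}
Greedily compute a maximal deletable set $S_0=\{e_1,\dots,e_t\}\subseteq C$. We may assume $t<k$. Let $H_j=G-\{e_1,\dots,e_{j-1}\}$, and let $F_j$ consist of the edges of $C\setminus S_0$ that are deletable in $H_j$ but not in $H_{j+1}$. These sets partition $C\setminus S_0$. Fix $j$ and write $F=F_j$, $H=H_j$ and $e_j=e=uv$.

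Each $f\in F$ crosses a separation of order $\lambda$ in $H-e$. Since $f$ is deletable in $H$, this separation is crossed by $e$ and has order $\lambda+1$ in $H$. Orient it so that $u$ is inner. The meet and the join of two such separations are crossed by the deletable edge $e$. Thus \eqref{eq:sub} holds with equality, both have order $\lambda+1$, and every edge crossing one of the original two crosses one of the new two.

List the separations and run a sorting network on the list, with comparators $(X,Y)\mapsto(X\wedge Y,X\vee Y)$. For each vertex, this sorts its sequence of positions in the order $B<Z<A$. So the output is a chain $\mathcal X$, and every edge of $F$ crosses a member of $\mathcal X$.

(a) Take $\lambda$ paths from $u$ to $v$ in $H-e$ that are edge-disjoint or internally vertex-disjoint, according to the version. For $X\in\mathcal X$, the vertices of $Z(X)$ and the edges of $H-e$ crossing $X$ are $\lambda$ elements in total. Each path contains exactly one of them, and each of them lies on a path. Hence, if $f\in F$ crosses $X$, its path lies in $A(X)$ before $f$ and in $B(X)$ after $f$. The edges of $F$ on one path therefore form a track.

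(b) The members of $\mathcal X$ crossed by a given edge form an interval of the chain. The greedy algorithm for intervals finds $N$ disjoint intervals and $N$ members of $\mathcal X$ that meet all intervals. Since all sets $Z(X)$ are empty, the edges with the disjoint intervals form a track.
\end{proof}

A \emph{necklace} in $G$ is a sequence of edges $f_i=x_iy_i$, $i\in[N]$, each deletable in $G$, together with separations $R_{i,j}$ of order $\lambda+1$ for $1\le i<j\le N$ and a function $p:V\to\mathbb Z$, such that:
\begin{itemize}
\item[(N1)] $A(R_{i,j})$ contains $x_m$ for $i<m\le j$ and $y_m$ for $i\le m<j$, and $B(R_{i,j})$ contains $x_m$ and $y_m$ in all other cases;
\item[(N2)] $R_{i,j}\le R_{i',j'}$ whenever $i'\le i<j\le j'$;
\item[(N3)] $i\le p(z)<j$ for all $z\in A(R_{i,j})$.
\end{itemize}
For $\lambda=1$, the edges of a graph that is a cycle form a necklace. A single deletable edge is a necklace, and a necklace read backwards is a necklace.

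\begin{lemma}\label{lem:necklaces}
Given a track in $H=G-S'$ with $|S'|<k$, we can in polynomial time either find a deletable set of $k$ of its edges, or partition it into at most $4k^2+\lambda$ necklaces of $G$. In the edge version at most $4k^2$ necklaces are needed.
\end{lemma}

\begin{proof}
In the vertex version, make each of the first $\lambda$ edges a necklace on its own. For the remaining indices we then have $|A(X_i)|\ge\lambda$. We proceed in four steps.

\emph{Step 1.} Let $i<j$, and let $H^*$ be a $\lambda$-connected spanning subgraph of $H-f_i$ in which $f_j$ is an edge that is not deletable. We claim that $f_j$ crosses a separation of order $\lambda$ in $H^*$ that is $\le\ov{X_i}$.

Let $f_j$ cross a separation $Y$ of order $\lambda$ in $H^*$. Then $|Z(Y)|<\lambda$, so in both versions $A(X_i)\not\subseteq Z(Y)$. After reversing $Y$ if necessary, $A(X_i)$ meets $B(Y)$, and so $Y\vee\ov{X_i}$ is proper. Since $c_{H^*}(X_i)=\lambda$, inequality~\eqref{eq:sub} gives $c_{H^*}(Y\wedge\ov{X_i})\le\lambda$. Both ends of $f_j$ lie in $B(X_i)$, so $f_j$ crosses $Y\wedge\ov{X_i}$.

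\emph{Step 2.} Say that $f_i$ and $f_j$ \emph{conflict} if $\{f_i,f_j\}$ is not deletable in $H$. We claim that a subsequence in which no two consecutive members conflict is deletable in $H$. Otherwise, delete its members in order. Let $f_j$ be the first one that cannot be deleted, and let $f_i$ be its predecessor. Step~1 gives a separation $Y\le\ov{X_i}$ of order $\lambda$ in the current graph that is crossed by $f_j$. The members before $f_i$ have both ends in $A(X_i)\subseteq B(Y)$. So $Y$ has order $\lambda$ in $H-f_i$, and $f_i$ conflicts with $f_j$, a contradiction.

Label each edge by the maximum length of such a subsequence ending in it. If some label is at least $k$, we are done. Otherwise, group the edges by label and by the parity of their index. There are fewer than $2k$ groups. Any two edges of a group conflict, and their indices differ by at least two.

\emph{Step 3.} Let $f_i$ and $f_j$ lie in one group, with $i<j$. We construct a separation $Q_{i,j}\le\ov{X_i}\wedge X_j$ of order $\lambda+1$ in $H$ with $y_i,x_j\in A(Q_{i,j})$.

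Apply Step~1 to $H-f_i$ to get $Y\le\ov{X_i}$. Since $f_j$ is deletable in $H$, the edge $f_i$ crosses $Y$ and $c_H(Y)=\lambda+1$. Thus $x_i\in B(Y)$ and $y_i\in A(Y)$.

Suppose that $x_j\in B(Y)$ and $y_j\in A(Y)$. Then $f_j$ crosses $\ov Y\vee X_j$, so $U=\ov Y\wedge X_j$ has order at most $\lambda+1$. Now $f_j$ crosses $U\wedge\ov{X_{i+1}}$ and $f_i$ crosses $\ov U\wedge X_{i+1}$. Hence \eqref{eq:pos} holds with equality for $U$ and $X_{i+1}$. But $X_i\le U\le X_j$, so the common edge of the track crosses $U$ and $X_{i+1}$ in the same direction. It then crosses neither separation on the right of~\eqref{eq:pos}, a contradiction.

Therefore $x_j\in A(Y)$ and $y_j\in B(Y)$. Then $f_j$ crosses $Y\vee X_j$, and by~\eqref{eq:sub} we can take $Q_{i,j}=Y\wedge X_j$.

\emph{Step 4.} Renumber one group as $f_1,\dots,f_N$. We may assume $N\ge2$. Start with $R=Q_{1,N}$ and join to it, one at a time, all $Q_{1,m}$ and $Q_{m,N}$ with $1<m<N$. At each step the meet is crossed by $f_1$ or $f_N$, so the order of $R$ stays $\lambda+1$. At the end $R\le\ov{X_1}\wedge X_N$, and $A(R)$ contains $x_m$ for $m>1$ and $y_m$ for $m<N$.

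Put $R_{i,j}=\ov{X_i}\wedge R\wedge X_j$, and let $p(z)$ be the number of indices $i$ with $z\in B(X_i)$. Then (N1)--(N3) hold. The edge $f_N$ crosses $R\vee X_j$, and $f_1$ crosses $(R\wedge X_j)\vee\ov{X_i}$. Two applications of~\eqref{eq:sub} give $c_H(R_{i,j})\le\lambda+1$, and equality holds because $f_i$ crosses $R_{i,j}$.

Finally, for each end $z$ of an edge of $S'$, split the sequence between the indices $p(z)$ and $p(z)+1$. This gives fewer than $2k$ pieces. If $i$ and $j$ lie in one piece, then $S'$ does not touch $R_{i,j}$ by (N3), so $c_G(R_{i,j})=\lambda+1$. Each piece is thus a necklace of $G$.
\end{proof}

Fix a necklace in $G$. The \emph{window} $W(a,r)$ is $R_{a-r,a+r}$; it is defined when both indices lie in $[N]$. By (N3), for fixed $r$ a vertex is inner in at most $2r$ windows $W(a,r)$. The next lemma allows us to exchange one necklace edge for another.

\begin{lemma}\label{lem:exchange}
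Let $S+f_a$ be deletable, where $f_a\notin S$. Suppose that $|j-a|\ge2$, and that $W(j,1)$ is defined and not touched by $S$. In the vertex version, suppose also that $|j-a|>\lambda$, and that $W(a,\lambda)$ is defined and not touched by $S$. Then $S+f_j$ is deletable.
\end{lemma}

\begin{proof}
All orders are taken in $G-S$. A separation that is not touched by $S$ has the same order as in $G$. In particular,
\begin{equation}\label{eq:free}
\text{if $S$ does not touch $U$ and a necklace edge crosses $U$, then $c(U)\ge\lambda+1$.}
\end{equation}
By symmetry let $j<a$. Suppose that $f_j$ crosses a separation $Y$ of order $\lambda$.

We first arrange that both ends of $f_a$ lie in the same side of $Y$. In the edge version this already holds, since $f_a$ is deletable in $G-S$. In the vertex version $|Z(Y)|<\lambda$, so $y_{a-t}\notin Z(Y)$ for some $t\in[\lambda]$. Reverse $Y$ if necessary so that $y_{a-t}\in A(Y)$. Then $f_{a-t}$ crosses $Y\wedge W(a,t)$. By \eqref{eq:free} and~\eqref{eq:sub}, $Y\vee W(a,t)$ has order at most $\lambda$. It is crossed by $f_j$, because $j<a-t$, and both ends of $f_a$ are inner. We use it in place of $Y$.

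Orient $Y$ so that $x_j\in A(Y)$. Put $U_1=Y\wedge\ov{R_{j,a}}$, $U_2=\ov Y\wedge R_{j,a}$ and $W=W(j,1)$. By~\eqref{eq:pos}, $c(U_1)+c(U_2)\le2\lambda+1$. The edge $f_j$ crosses both $U_1\wedge W$ and $(U_1\vee W)\wedge U_2$. The inner sides of these two separations lie in $A(W)$, since $A(U_1)\cap A(U_2)=\emptyset$. So both have order at least $\lambda+1$ by~\eqref{eq:free}. Applying \eqref{eq:sub} twice,
\[
c(U_1\vee W\vee U_2)\le c(U_1)+c(W)+c(U_2)-2(\lambda+1)\le\lambda .
\]
Both ends of $f_a$ are outer in $W$. If they lie in $A(Y)$, then $y_a$ is inner in $U_1$, while $x_a$ is outer in $U_1$ and $U_2$. If they lie in $B(Y)$, then $x_a$ is inner in $U_2$, while $y_a$ is outer in $U_1$ and $U_2$. In both cases $f_a$ crosses $U_1\vee W\vee U_2$. This contradicts the deletability of $f_a$ in $G-S$.
\end{proof}

\section{FPT Algorithm for the Weighted Problems}\label{sec:weighted}

In this section the parameter is $k+\lambda$. In the vertex version, Lemma~\ref{lem:exchange} does not apply when other deleted edges are close to $f_a$. We will therefore replace all of these edges together, using the following lemma.

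\begin{lemma}\label{lem:union}
Let $S$ and $T$ be deletable. Suppose that $W(b,3\lambda)$ is defined and not touched by $S$, that every edge of $T$ touches $W(b,\lambda)$, and that $S+f_j$ is deletable for $b-3\lambda\le j\le b$. Then $S\cup T$ is deletable.
\end{lemma}

\begin{proof}
Let $H=G-(S\cup T)$, and suppose that $Y$ is proper with $c_H(Y)<\lambda$. Choose $t$ with $2\lambda<t\le3\lambda$ and $x_{b-t}\notin Z(Y)$. Orient $Y$ so that $x_{b-t}\in B(Y)$, and put $W=W(b,t)$.

We claim that every end $z$ of an edge of $T$ either lies in $A(W)$, or lies in $Z(W)$ and has $\lambda$ distinct neighbors in $A(W)$ in the graph $H$. Let $zz'\in T$ with $z\notin A(W)$. Then $z'$ is inner in $W(b,\lambda)=R_{l,r}$. For $0\le s<\lambda$ put $P=R_{l-s-1,r}$ and $Q=R_{l-s,r+1}$. Both lie between $R_{l,r}$ and $W$. The edge $f_{l-s-1}$ crosses $U=P\wedge\ov Q$, and $f_{r+1}$ crosses $\ov P\wedge Q$. So \eqref{eq:pos} holds with equality in $G$, and $c_G(U)=\lambda+1$.

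The edge $zz'$ touches neither $U$ nor $\ov P\wedge Q$. By equality it crosses neither $P$ nor $Q$, and hence $z\in Z(P)\cap Z(Q)$. It follows that $z\in Z(W)$ and $z\in Z(U)$. Moreover, $z$ has a neighbor $z_s\in A(U)$ in $G$. Otherwise, moving $z$ to the outer side of $U$ would give a separation of order $\lambda$ crossed by $f_{l-s-1}$. The vertex $z_s$ is inner in $R_{l-s-1,r}$ but not in $R_{l-s,r}$, so the $z_s$ are distinct. The edge $zz_s$ touches $W$ but not $W(b,\lambda)$, so it is in neither $S$ nor $T$. This proves the claim.

Since $S$ is deletable, some edge of $T$ crosses $Y$. Let $z$ be its end in $A(Y)$. Each neighbor of $z$ in $H$ outside $A(Y)$ contributes to $c_H(Y)<\lambda$. So by the claim $A(Y)$ meets $A(W)$, and $Y\wedge W$ is proper. No edge of $S$ crosses it, and therefore $c_H(Y\wedge W)=c_{G-T}(Y\wedge W)\ge\lambda$.

By the claim, no edge of $T$ crosses $Y\vee W$. The edge $f_{b-t}$ does cross it, so $c_H(Y\vee W)=c_{G-S}(Y\vee W)\ge\lambda+1$. Since $c_H(Y)+c_H(W)\le2\lambda$, this contradicts~\eqref{eq:sub}.
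\end{proof}

We now describe $\AW(G,C,k)$, which returns a heaviest deletable subset of $C$ with at most $k$ edges. It first removes the non-deletable edges from $C$, and returns $\emptyset$ if $k=0$ or $C=\emptyset$.

Next, following~\cite{BMRS}, it concentrates on the heaviest edges. Sort $C$ by non-increasing weight, and apply Lemmas~\ref{lem:tracks}(a) and~\ref{lem:necklaces} to each prefix. Let $C'$ be the shortest prefix for which a deletable set of size $k$ is found, or $C'=C$ if there is none. In the first case, take the necklaces of the previous prefix and add the last edge of $C'$ as one more necklace. In both cases we have a partition of $C'$ into $(k+\lambda)^{\OO(1)}$ necklaces.

Each necklace is processed as follows. Call an index $a$ \emph{interior} if $W(a,3\lambda+1)$ is defined. For interior $a$, let $C_a$ be the set of edges of $C$ touching $W(a,\lambda)$. For every $s\in[k]$ compute
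\[
T(a,s)=\AW(G-f_a,\ C_a\setminus\{f_a\},\ s-1)+f_a .
\]
\emph{Mark} the at most $6\lambda+2$ edges whose index is not interior. For each $s\in[k]$, also mark $f_a$ for the $16\lambda k$ interior indices $a$ with the heaviest $T(a,s)$, or for all of them if there are fewer.

Finally, return the heaviest of the sets $\AW(G-f,C\setminus\{f\},k-1)+f$ over all marked edges $f$.

\begin{lemma}
\AW\ is correct.
\end{lemma}

\begin{proof}
By induction on $k$, it suffices to show that some optimal solution contains a marked edge. First, some optimal solution $S^*$ meets $C'$. This is clear if $C'=C$. Otherwise, the $k$ edges found in $C'$ weigh at least as much as any solution avoiding $C'$.

Let $f_a\in S^*$ be an edge of one of the necklaces, and suppose that it is unmarked. Then $a$ is interior. Let $T_0=S^*\cap C_a$, $s=|T_0|$ and $S=S^*\setminus T_0$. By induction, $T(a,s)$ weighs at least as much as $T_0$. So the same holds for $T(b,s)$ for $16\lambda k$ interior indices $b$ with $f_b$ marked.

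The edges of $S$ have at most $2(k-1)$ ends, so $S$ touches $W(b,3\lambda+1)$ for at most $16\lambda(k-1)$ indices $b$. At most $8\lambda+1$ indices satisfy $|b-a|\le4\lambda$. Hence one of our indices $b$ has neither property. By Lemma~\ref{lem:exchange}, $S+f_j$ is deletable for $b-3\lambda\le j\le b$. By Lemma~\ref{lem:union}, $S\cup T(b,s)$ is deletable. This is a disjoint union with at most $k$ edges. It weighs at least as much as $S^*$ and contains the marked edge $f_b$.
\end{proof}

\begin{lemma}
\AW\ runs in time $(k+\lambda)^{\OO(k)}n^{\OO(1)}$.
\end{lemma}

\begin{proof}
Define the size of a call as $|C|+1$. For each necklace, an edge lies in at most $4\lambda$ of the sets $C_a$. There are $(k+\lambda)^{\OO(1)}$ necklaces and marked edges. So the sizes of the direct subcalls of a call sum to at most $(k+\lambda)^{\OO(1)}$ times its own size. The recursion has depth at most $k$, and thus there are $(k+\lambda)^{\OO(k)}n$ calls. Each takes polynomial time apart from its subcalls.
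\end{proof}

The two lemmas prove the following theorem.

\begin{theorem}\label{thm:weighted}
Weighted \ECS\ and weighted \VCS\ can be solved deterministically in time $2^{\OO(k\log(k+\lambda))}n^{\OO(1)}$.
\end{theorem}

\section{FPT Algorithm for \textsc{Edge Connected Subgraph}}\label{sec:main}

We now consider the edge version with $k$ as the only parameter. If $\lambda\le24k$, we apply Theorem~\ref{thm:weighted} with unit weights. So we assume $\lambda>24k$ throughout this section. For $Y\subseteq V$, let $\delta(Y)$ be the set of edges with exactly one end in $Y$, and let $d(Y)=|\delta(Y)|$.

\subsection{Reduction Rules}

We apply the following rules exhaustively, always using the first one that applies.
\begin{itemize}
\item \textbf{Reduction Rule 1:} If $k=0$, return \Yes. If an edge of $C$ is not deletable, remove it from $C$.
\item \textbf{Reduction Rule 2:} If $e\in C$ lies in no cut with fewer than $\lambda+k$ edges, delete $e$ from $G$ and $C$, and decrease $k$ by one.
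\item \textbf{Reduction Rule 3:} Run Lemma~\ref{lem:tracks}, and run Lemma~\ref{lem:necklaces} on each track from part~(b). If a solution is found, return \Yes. If a necklace has at least $4k$ edges, remove its first edge $f_1$ from $C$.
\end{itemize}

\begin{lemma}\label{lem:rules}
The rules are safe. When none applies, we obtain $\OO(k^4)$ sets $K$ with $d(K)\le\lambda+k$ whose cuts $\delta(K)$ cover $C$.
\end{lemma}

\begin{proof}
Rule~1 is clearly safe. In Rule~2, the edge $e$ can be added to any deletable set of $k-1$ other edges. So if there is a solution, there is one containing $e$.

For Rule~3, let $S+f_1$ be a solution with $|S|=k-1$. The set $S$ touches at most $4(k-1)$ windows $W(j,1)$, and there are at least $4k-3$ indices with $3\le j\le N-1$. Choose such an index whose window is untouched. Then $f_j\notin S$, and $S+f_j$ is a solution by Lemma~\ref{lem:exchange}.

When no rule applies, each track from part~(b) has at most $16k^3$ edges. The separations from part~(b) have order at most $\lambda+k$ in $G$ and cover $C\setminus S_0$. Each edge of $S_0$ lies in a suitable cut because Rule~2 does not apply.
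\end{proof}

\subsection{Light Sets}

A set $Y$ with $\emptyset\ne Y\ne V$ is \emph{light} if $d(Y)\le\lambda+2k$. A set $S$ of $k$ edges is deletable if and only if $|S\cap\delta(Y)|\le d(Y)-\lambda$ for all light $Y$. The cuts of light sets are within a factor $2$ of the minimum, so they can be listed in polynomial time~\cite{NNI}. Two sets $Y$ and $K$ \emph{cross} if $Y\cap K$, $Y\setminus K$, $K\setminus Y$ and $V\setminus(Y\cup K)$ are all non-empty. A set \emph{separates} two vertices if it contains exactly one of them.

The first lemma is a standard property of near-minimum cuts; compare~\cite{BG}.

\begin{lemma}\label{lem:three}
If three light sets have a common vertex, then one of them is contained in the union of the other two.
\end{lemma}

\begin{proof}
Suppose not. Let $P_0=Y_1\cap Y_2\cap Y_3$, and for $i\in[3]$ let $P_i$ consist of the vertices that lie only in $Y_i$. These four sets are disjoint and non-empty. An edge leaving one of them lies in some $\delta(Y_i)$, and an edge between two of them lies in two of the $\delta(Y_i)$. Thus $4\lambda\le\sum_{i=0}^3d(P_i)\le\sum_{i=1}^3d(Y_i)\le3\lambda+6k$, a contradiction.
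\end{proof}

\begin{lemma}\label{lem:classes}
Let $\emptyset\ne K\ne V$ and $d(K)\le\lambda+4k$. In polynomial time we can partition $\delta(K)$ into at most $6k+2$ sets, called \emph{$K$-classes}, with the following property. If two edges are in the same $K$-class, then no light set crossing $K$ separates their ends in $K$.
\end{lemma}

\begin{proof}
Call $P$ a \emph{half} if $P=Y\cap K$ for a light set $Y$ crossing $K$. If there is no half, one class suffices. If $P$ is a half, then so is $K\setminus P$, and $\lambda\le d(P)\le\lambda+6k$ by~\eqref{eq:sub}. For $Q\subseteq K$, let $o(Q)$ be the number of edges from $Q$ to $V\setminus K$. Since $o(P)-o(K\setminus P)=d(P)-d(K\setminus P)$, every half satisfies $|o(P)-d(K)/2|\le3k$. Therefore
\begin{equation}\label{eq:nested}
o(P\triangle P')\le6k\quad\text{for halves $P,P'$ that are comparable by inclusion.}
\end{equation}

Suppose that two halves $P,P'$ divide $K$ into four non-empty parts. Counting edges gives
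\[
d(P)+d(P')\ge d(P\setminus P')+d(P'\setminus P)+2\,o(P\cap P'),
\]
so $o(P\cap P')\le6k$. Taking complements in $K$ gives the same bound for the other three parts. Then $d(K)\le24k<\lambda$, which is impossible. Hence $P$ is always comparable with $P'$ or with $K\setminus P'$.

Fix a half $P_0$, and from each complementary pair of halves choose one that is comparable with $P_0$. By~\eqref{eq:nested}, two chosen halves satisfy $o(P\triangle P')\le12k$. Then $o(P\triangle(K\setminus P'))\ge\lambda-12k>6k$, so $P$ is comparable with $P'$ and not with $K\setminus P'$. Thus the chosen halves form a chain, say from $P_{\min}$ to $P_{\max}$.

The edges of $\delta(K)$ with an end in $P_{\min}$ form one class, and those with an end in $K\setminus P_{\max}$ form another. By~\eqref{eq:nested} at most $6k$ edges remain, and each gets a class of its own.
\end{proof}

Assign each edge of $C$ to one cut $\delta(K)$ from Lemma~\ref{lem:rules} that contains it. Group the edges assigned to $\delta(K)$ by their $K$-class and their $(V\setminus K)$-class. This partitions $C$ into $k^{\OO(1)}$ \emph{bundles}.

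\subsection{One Pattern per Endpoint}

Fix a coloring of $C$ with colors from $[k]$. We look for a solution that has one edge of each color. For each $i\in[k]$ we guess the bundle of its edge of color $i$. Let $C_i$ be the set of edges of color $i$ in this bundle. Here and below, a guess that leaves no edge of some color is discarded.

If the bundle of color $i$ belongs to $\delta(K)$, we create two \emph{slots} $s,s'$ of color $i$, with $K_s=K$ and $K_{s'}=V\setminus K$. For $e\in C_i$, let $v_s(e)$ be the end of $e$ in $K_s$. By Lemma~\ref{lem:classes}, for every slot $s$ of color $i$,
\begin{equation}\label{eq:bundle}
\text{no light set crossing $K_s$ separates $v_s(e)$ from $v_s(e')$, where $e,e'\in C_i$.}
\end{equation}

Fix an edge $e_i^*\in C_i$ for each $i$, and let $T$ be the set of the ends of these edges. A \emph{pattern} is a set $\pi$ with $\emptyset\ne\pi\ne T$ such that $\pi=Y\cap T$ for some light $Y$. By Lemma~\ref{lem:three}, the light sets shatter no set of four vertices. Since $|T|\le2k$, the Sauer--Shelah lemma~\cite{Sauer} shows that there are $\OO(k^3)$ patterns. Let $\Pi$ contain one pattern from each pair $\{\pi,T\setminus\pi\}$.

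For a slot $s$ and a pattern $\pi$, let $J_{s,\pi}$ be the union of all light sets $Y\subseteq K_s$ with $Y\cap T=\pi$. If it is non-empty, then by Lemma~\ref{lem:three} it is the union of at most two of them. So $d(J_{s,\pi})\le\lambda+4k$ by~\eqref{eq:sub}, and Lemma~\ref{lem:classes} applies to it.

Let $s$ be a slot of color $i$. We define the \emph{signature} of $e\in C_i$ at $s$. It is empty if $v_s(e)$ lies in no set $J_{s,\pi}$. Otherwise, take an inclusion-minimal pattern $\pi$ with $v_s(e)\in J_{s,\pi}$, breaking ties in a fixed way. Then $e\in\delta(J_{s,\pi})$, and the signature consists of $\pi$ and the $J_{s,\pi}$-class of $e$.

There are $\OO(k^4)$ possible signatures at each slot, and we guess one for each slot. If the guess at $s$ is not empty, we denote its pattern by $\pi_s$. Let $D_i$ be the set of edges of $C_i$ that have the guessed signatures at both slots. A slot $s$ is \emph{active} at $\pi\in\Pi$ if $\pi_s$ is defined and equals $\pi$ or $T\setminus\pi$. Thus each slot is active at no more than one member of $\Pi$.

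\begin{lemma}\label{lem:active}
Let $s$ be a slot of color $i$ that is not active at $\pi\in\Pi$. Then no light set $Y$ with $Y\cap T=\pi$ separates $v_s(e)$ from $v_s(e')$, where $e,e'\in D_i$.
\end{lemma}

\begin{proof}
Suppose that $Y$ separates them. By~\eqref{eq:bundle} it does not cross $K_s$. Since it splits $K_s$, one of $Y$ and $V\setminus Y$ is contained in $K_s$. Call this set $Y'$, let $\pi'=Y'\cap T$, and assume $v_s(e)\in Y'$.

Then $v_s(e)\in J_{s,\pi'}$. So $\pi_s$ is defined, and by minimality $\pi'$ is not a proper subset of $\pi_s$. Also $\pi'\ne\pi_s$, since $s$ is not active at $\pi$. Let $J=J_{s,\pi_s}$. As $J\cap T=\pi_s$, we get $Y'\setminus J\ne\emptyset$. Further, $v_s(e)\in Y'\cap J$, $v_s(e')\in J\setminus Y'$ and $Y'\cup J\subseteq K_s\ne V$. So $Y'$ crosses $J$. This is impossible, because $e$ and $e'$ lie in the same $J$-class.
\end{proof}

The next lemma shows that the two ends of an edge contribute additively to every light cut.

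\begin{lemma}\label{lem:additive}
Let $i\in[k]$.
\begin{itemize}
\item[(a)] No light set disjoint from $T$ contains both ends of an edge of $C_i$.
\item[(b)] For each $\pi\in\Pi$ we can name the two slots of color $i$ as $s^+$ and $s^-$ so that, for all $e\in C_i$ and all light $Y$ with $Y\cap T=\pi$,
\[
\ind{e\in\delta(Y)}=\ind{v_{s^+}(e)\in Y}-\ind{v_{s^-}(e)\in Y}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
(a) Such a set contains both ends of some $e\in C_i$ and neither end of $e_i^*$. So it crosses $K_s$ for a slot $s$ of color $i$, and violates~\eqref{eq:bundle}.

(b) We have to exclude that $v_{s^+}(e)\notin Y$ and $v_{s^-}(e)\in Y$. Suppose first that a slot $s$ of color $i$ satisfies $\pi\subseteq K_s$ or $T\cap K_s\subseteq\pi$, and let $s^+=s$. Under either condition, both $Y\cap K_s$ and $V\setminus(Y\cup K_s)$ meet $T$. So in the situation to be excluded, $Y$ crosses $K_s$. If $\pi\subseteq K_s$, then $Y$ separates $v_{s^-}(e)$ from $v_{s^-}(e_i^*)$. If $T\cap K_s\subseteq\pi$, then $Y$ separates $v_{s^+}(e)$ from $v_{s^+}(e_i^*)$. Both contradict~\eqref{eq:bundle}.

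If neither slot satisfies either condition, then every $Y$ with $Y\cap T=\pi$ crosses both sets $K_s$. By~\eqref{eq:bundle}, $v_s(e)\in Y$ if and only if $v_s(e_i^*)\in\pi$. If exactly one slot has $v_s(e_i^*)\in\pi$, we name it $s^+$. Otherwise either naming works.
\end{proof}

A \emph{selection} is a set $S=\{e_1,\dots,e_k\}$ with $e_i\in D_i$. Fix an arbitrary edge $\hat e_i\in D_i$ for each $i$. For $\pi\in\Pi$ and a slot $s$ of color $i$, let $\varepsilon^\pi_s\in\{+1,-1\}$ be the sign of $s$ in Lemma~\ref{lem:additive}(b). Let $u^\pi_s=v_s(e_i)$ if $s$ is active at $\pi$, and $u^\pi_s=v_s(\hat e_i)$ otherwise. In the second case $u^\pi_s$ does not depend on the selection.

\begin{lemma}\label{lem:conditions}
A selection is deletable if and only if it satisfies condition \textup{(A)} and, for every $\pi\in\Pi$, condition \textup{(B$_\pi$)}:
\begin{itemize}
\item[\textup{(A)}] every non-empty $Y\subseteq V\setminus T$ contains at most $d(Y)-\lambda$ ends of selected edges, counted with multiplicity;
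\item[\textup{(B$_\pi$)}] every $Y$ with $Y\cap T=\pi$ satisfies $\sum_s\varepsilon^\pi_s\,\ind{u^\pi_s\in Y}\le d(Y)-\lambda$.
\end{itemize}
\end{lemma}

\begin{proof}
The quantities being bounded are at most $2k$, so the inequalities hold whenever $Y$ is not light. For light $Y$ these quantities equal $|S\cap\delta(Y)|$, by Lemmas~\ref{lem:active} and~\ref{lem:additive}. Finally, every light set or its complement occurs in one of the conditions.
\end{proof}

\subsection{Reduction to \textsc{Matroid Parity}}

We turn each condition into a basis condition. The two encodings below use classical facts about degree-constrained orientations and count matroids; see~\cite{Frank}.

\paragraph{The matroid $M_\pi$.} Fix $\pi\in\Pi$. Obtain $G_\pi$ from $G$ by contracting $\pi$ into a vertex $\sigma$ and $T\setminus\pi$ into a vertex $\tau$, and removing loops. We identify vertices of $G$ with their images, and write $d_\pi$ for degrees and cut sizes in $G_\pi$. For a selection, put
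\[
b(v)=\lambda\ind{v=\sigma}-\lambda\ind{v=\tau}+\sum_s\varepsilon^\pi_s\,\ind{u^\pi_s=v},\qquad b(Y)=\sum_{v\in Y}b(v).
\]
There are $k$ slots of each sign, so the values $b(v)$ sum to zero. Condition (B$_\pi$) says that $b(Y)\le d_\pi(Y)$ whenever $\sigma\in Y$ and $\tau\notin Y$. Every other non-empty proper subset has $b(Y)\le k\le d_\pi(Y)$. Hence (B$_\pi$) holds if and only if $b(Y)\le d_\pi(Y)$ for all $Y\subseteq V(G_\pi)$.

Let $L=\lambda+k+|C|$. Obtain $\Gamma_\pi$ from $G_\pi$ by doubling every edge and adding $L$ loops at every vertex. Place $m(v)=d_\pi(v)+L+b(v)$ \emph{tokens} at each vertex $v$. In total there are $|E(\Gamma_\pi)|$ tokens. The number of edges of $\Gamma_\pi$ with an end in $Y$ is $\sum_{v\in Y}(d_\pi(v)+L)+d_\pi(Y)$. By Hall's theorem, (B$_\pi$) holds if and only if the tokens can be matched to distinct incident edges of $\Gamma_\pi$.

We now draw these tokens from a ground set that does not depend on the selection. For each slot $s$ that is active at $\pi$, of color $i$ say, and each $e\in D_i$, create a token $t(e,s)$ at $v_s(e)$. If $\varepsilon^\pi_s=+1$, a selection \emph{uses} only $t(e_i,s)$. If $\varepsilon^\pi_s=-1$, it uses all $t(e,s)$ with $e\ne e_i$. The difference between $m(v)$ and the number of used tokens at $v$ is the same for all selections. It is non-negative by the choice of $L$. Create this many \emph{fixed} tokens at $v$.

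Let $M_\pi$ be the transversal matroid on all created tokens, in which a set is independent if it can be matched to distinct incident edges. If its rank is less than $|E(\Gamma_\pi)|$, no selection satisfies (B$_\pi$), and we discard the guess. Otherwise,
\begin{equation}\label{eq:basis}
\text{(B$_\pi$) holds if and only if the fixed and the used tokens form a basis of $M_\pi$.}
\end{equation}

\paragraph{The direct sum $M$.} Start with $\bigoplus_{\pi\in\Pi}M_\pi$. For each fixed token, add a coloop and pair it with the token. Next, for each slot $s$ of color $i$ and each $e\in D_i$, define a \emph{copy} $e^s$ of $e$ as follows.
\begin{itemize}
\item If $s$ is active at some $\pi$ with sign $+1$, let $e^s=t(e,s)$.
\item If $s$ is active at some $\pi$ with sign $-1$, add as a summand a uniform matroid of rank one on two new elements. One of them is $e^s$. Pair the other with $t(e,s)$.
\item If $s$ is active nowhere, $e^s$ is a new fake element. Add as a summand the uniform matroid of rank one on $\{e^s:e\in D_i\}$.
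\end{itemize}
This is well defined because each slot is active at most once. Finally, pair the two copies of each edge $e$, and call this pair ${\sf Copies}(e)$. Let $M$ be the resulting matroid. Its ground set is now partitioned into pairs.

\begin{lemma}\label{lem:M}
A selection $S$ satisfies \textup{(B$_\pi$)} for all $\pi\in\Pi$ if and only if $M$ has a parity basis that contains ${\sf Copies}(e)$ exactly for $e\in S$.
\end{lemma}

\begin{proof}
Consider a union of pairs that contains ${\sf Copies}(e)$ exactly for $e\in S$. It contains a basis of each summand of fake elements. It contains all the added coloops if and only if it contains all fixed tokens. For an active slot $s$ of sign $-1$, it meets the two-element summand of $e^s$ in a basis if and only if it contains $t(e,s)$ exactly when $e\notin S$. So exactly one such union meets all added summands in bases. This union meets each $M_\pi$ in the fixed and the used tokens. The lemma follows from~\eqref{eq:basis}.
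\end{proof}

\paragraph{The matroid $M'$.} For each slot $s$ of color $i$ and each $e\in D_i$, create an element $(e,s)$. If $v_s(e)\notin T$, regard it as a loop at $v_s(e)$. Let $E_2$ consist of two copies of each edge of $G-T$. On $E_2$ and the loops, take the union of the following matroids:
\begin{itemize}
\item $\lambda$ copies of the graphic matroid;
\item for each $v\in V\setminus T$, $d(v)-\lambda$ copies of the matroid in which a set has rank one if it has an element incident with $v$, and rank zero otherwise. Here $d(v)$ is the degree in $G$.
\end{itemize}
If a set $F'$ has vertex set $Y$ and $h$ connected components, then its ranks in these matroids sum to $\sum_{v\in Y}d(v)-\lambda h$. So $F$ is independent in the union if and only if every non-empty $Y\subseteq V\setminus T$ spans at most $\sum_{v\in Y}d(v)-\lambda$ elements of $F$. The set $Y$ spans exactly $\sum_{v\in Y}d(v)-d(Y)$ elements of $E_2$. Thus $E_2$ is independent, and it remains independent after adding a set of loops if and only if every such $Y$ contains at most $d(Y)-\lambda$ of them.

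Contract $E_2$, and add the elements $(e,s)$ with $v_s(e)\in T$ as coloops. If the rank is less than $2k$, no selection satisfies (A), and we discard the guess. Otherwise, truncate to rank $2k$. Let $M'$ be the direct sum of this matroid and of the rank-one uniform matroids on $D_1,\dots,D_k$. It has rank $3k$. For $e\in D_i$, where $s,s'$ are the slots of color $i$, put ${\sf Block}(e)=\{(e,s),(e,s'),e\}$. We have shown the following.

\begin{lemma}\label{lem:Mprime}
For $S\subseteq\bigcup_iD_i$, the set $\bigcup_{e\in S}{\sf Block}(e)$ is a basis of $M'$ if and only if $S$ is a selection satisfying \textup{(A)}.
\end{lemma}

We can now state the algorithm.

\medskip
\noindent\fbox{\begin{minipage}{.96\textwidth}
$\AECS(G,C,\lambda,k)$
\begin{enumerate}
\item If $\lambda\le24k$, answer using Theorem~\ref{thm:weighted}.
\item Apply Reduction Rules 1--3. List the light sets and compute the bundles.
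\item Repeat $3^{k+1}$ times: color $C$ uniformly at random with $k$ colors, and do the following for every guess of bundles and signatures.
\begin{enumerate}
\item Construct $M$ and $M'$. Sample representations with $\operatorname{rank}(M)$ and $3k$ rows. Skip the guess if it is discarded or if the sampled columns of $E_2$ are dependent.
\item Assign ${\sf Block}(e)$ to the pair ${\sf Copies}(e)$, and empty blocks to all other pairs. If the test of Lemma~\ref{lem:parity} succeeds, return \Yes.
\end{enumerate}
\item Return \No.
\end{enumerate}
\end{minipage}}
\medskip

\begin{lemma}
\AECS\ never accepts a \No\ instance, and it accepts a \Yes\ instance with probability at least $1/2$.
\end{lemma}

\begin{proof}
Steps 1 and 2 are correct by Theorem~\ref{thm:weighted} and Lemma~\ref{lem:rules}. Suppose that a test in Step~3 succeeds. Dependent sets stay dependent in the sampled matrices, so $M$ has a parity basis whose blocks form a basis of $M'$. By Lemmas~\ref{lem:Mprime} and~\ref{lem:M}, the edges $e$ with ${\sf Copies}(e)$ in this parity basis form a selection satisfying (A) and all (B$_\pi$). By Lemma~\ref{lem:conditions}, it is a solution.

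Conversely, let $S$ be a solution. As in color coding~\cite{AYZ}, a random coloring gives its edges distinct colors with probability $k!/k^k\ge3^{-k}$. So this happens in some repetition with probability at least $0.9$. In that repetition, guess the bundles and signatures of the edges of $S$. Then $S$ is a selection, and by the same three lemmas the required parity basis exists. It survives the sampling of the matrices with probability at least $0.9$, and the test then succeeds with probability at least $0.9$.
\end{proof}

\begin{lemma}
\AECS\ runs in time $2^{\OO(k\log k)}n^{\OO(1)}$.
\end{lemma}

\begin{proof}
Step~1 meets the bound since $\lambda\le24k$ there. Each application of a reduction rule ends the algorithm or shrinks $C$, so Step~2 takes polynomial time. A guess consists of $k$ bundles and $2k$ signatures, each chosen from $k^{\OO(1)}$ possibilities. For each guess the matroids have polynomial size, and the test takes time $2^{3k}n^{\OO(1)}$.
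\end{proof}

Together, these lemmas prove our main result.

\begin{theorem}\label{thm:main}
\ECS, with $\lambda$ as part of the input, can be solved in time $2^{\OO(k\log k)}n^{\OO(1)}$ by a randomized algorithm with one-sided error.
\end{theorem}

\begin{thebibliography}{99}

\bibitem{APSZ} A.~Agrawal, F.~Panolan, S.~Saurabh, and M.~Zehavi, \emph{Simultaneous feedback edge set: a parameterized perspective}, in ISAAC, 2016. arXiv:1611.07701.

\bibitem{AYZ} N.~Alon, R.~Yuster, and U.~Zwick, \emph{Color-coding}, Journal of the ACM, 42 (1995), pp.~844--856.

\bibitem{SODA} J.~Bang-Jensen, M.~Basavaraju, K.~V. Klinkby, P.~Misra, M.~S. Ramanujan, S.~Saurabh, and M.~Zehavi, \emph{Parameterized algorithms for survivable network design with uniform demands}, in SODA, 2018, pp.~2838--2850.

\bibitem{ESA} J.~Bang-Jensen, K.~V. Klinkby, P.~Misra, and S.~Saurabh, \emph{A parameterized algorithm for vertex connectivity survivable network design problem with uniform demands}, in ESA, 2023, article~13.

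\bibitem{BMRS} M.~Basavaraju, P.~Misra, M.~S. Ramanujan, and S.~Saurabh, \emph{On finding highly connected spanning subgraphs}, arXiv:1701.02853, 2017.

\bibitem{BG} A.~A. Bencz\'ur and M.~X. Goemans, \emph{Deformable polygon representation and near-mincuts}, Mathematics of Operations Research, 33 (2008), pp.~701--717.

\bibitem{book} M.~Cygan, F.~V. Fomin, \L.~Kowalik, D.~Lokshtanov, D.~Marx, M.~Pilipczuk, M.~Pilipczuk, and S.~Saurabh, \emph{Parameterized Algorithms}, Springer, 2015.

\bibitem{EKW} E.~Eiben, T.~Koana, and M.~Wahlstr\"om, \emph{Determinantal sieving}, TheoretiCS (2025), article~21. arXiv:2304.02091.

\bibitem{Frank} A.~Frank, \emph{Connections in Combinatorial Optimization}, Oxford University Press, 2011.

\bibitem{GRRW} G.~Gutin, M.~S. Ramanujan, F.~Reidl, and M.~Wahlstr\"om, \emph{Path-contractions, edge deletions and connectivity preservation}, Journal of Computer and System Sciences, 101 (2019), pp.~1--20.

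\bibitem{KT} T.~Korhonen and M.~Thorup, \emph{Connectivity augmentation is fixed-parameter tractable}, arXiv:2605.11757, 2026.

\bibitem{Lovasz} L.~Lov\'asz, \emph{On determinants, matchings, and random algorithms}, in FCT, 1979, pp.~565--574.

\bibitem{Marx} D.~Marx, \emph{A parameterized view on matroid optimization problems}, Theoretical Computer Science, 410 (2009), pp.~4471--4479.

\bibitem{MV} D.~Marx and L.~A. V\'egh, \emph{Fixed-parameter algorithms for minimum-cost edge-connectivity augmentation}, ACM Transactions on Algorithms, 11 (2015), article~27.

\bibitem{NNI} H.~Nagamochi, K.~Nishimura, and T.~Ibaraki, \emph{Computing all small cuts in an undirected network}, SIAM Journal on Discrete Mathematics, 10 (1997), pp.~469--481.

\bibitem{Oxley} J.~G. Oxley, \emph{Matroid Theory}, 2nd ed., Oxford University Press, 2011.

\bibitem{Sauer} N.~Sauer, \emph{On the density of families of sets}, Journal of Combinatorial Theory, Series A, 13 (1972), pp.~145--147.

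\end{thebibliography}

\end{document}
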